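\documentclass[intlimits]{amsart}

\usepackage{amssymb,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRn}{{\mathbb{R}^n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The continuity threshold for nonlocal quasiminimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study quasiminimizers of the fractional $(s,p)$-energy on $\RRn$. They are all continuous if and only if $sp\ge n$, and for $sp<n$ they can be unbounded on every open set. Thus the classical theorem of Giaquinta and Giusti fails for nonlocal energies. We also determine the rate at which it is recovered as $s$ tends to $1$. For $1<p<n$, every $Q$-minimizer is H\"older continuous if $Q\le c\,|\log(1-s)|^{p-1}$, with estimates independent of $s$. Explicit discontinuous examples show that this condition is sharp up to the value of $c$.
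\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Large parts of the De Giorgi--Nash--Moser theory are by now available for the fractional energy
\begin{align}\label{eq:energy}
  \cE(v;K)\coloneqq(1-s)\iint_{(K^c\times K^c)^c}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dx\,dy .
\end{align}
Here $s\in(0,1)$, $1<p<\infty$, and the integral runs over all pairs with at least one point in the set $K\subset\RRn$. A function $u$ is called a \emph{$Q$-minimizer} of \eqref{eq:energy} if
\begin{align}\label{eq:Qmin}
  \cE(u;K)\le Q\,\cE(v;K)\qquad\text{whenever $v=u$ outside $K$},
\end{align}
and a \emph{quasiminimizer} if this holds for some $Q\ge1$. The aim of this paper is to decide whether such functions are continuous.

Condition \eqref{eq:Qmin} is modeled on the classical inequality
\begin{align}\label{eq:local}
  \int_K|\nabla u|^p\,dx\le Q\int_K|\nabla v|^p\,dx
\end{align}
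of Giaquinta and Giusti \cite{GG82,GG84}. Building on \cite{DeG57}, they proved that every scalar function with this property is locally H\"older continuous, no matter how large $Q$ is. So the regularity of solutions to equations of $p$-Laplace type is a consequence of an energy comparison alone. Harnack's inequality was derived from \eqref{eq:local} by DiBenedetto and Trudinger \cite{DT84}, and both results were carried over to metric spaces in \cite{KS01}.

For nonlocal equations with measurable kernels, H\"older continuity was shown in \cite{Kas09,CCV11} for $p=2$ and in \cite{DKP16} for general $p$. The closest earlier work is that of Cozzi \cite{Coz17}, who treats minimizers of nondifferentiable functionals by means of fractional De Giorgi classes. In all these settings, truncation of $u$ leads to a Caccioppoli inequality in which the interaction between a level set and its complement has a favorable sign. If this term is discarded, one obtains weaker classes. Their members are still locally bounded, but they may jump when $sp<1$, see \cite{Coz19}. Nonlocal quasiminimizers appear, with an additional potential term, in the theory of phase transitions \cite{CV18}. They are covered by none of these regularity results. Indeed, for $Q>1$ the interaction across the level set enters the right hand side of \eqref{eq:Qmin} with the larger coefficient, so it can be neither used nor discarded. To our knowledge, even their local boundedness has remained open.

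We show that the theorem of Giaquinta and Giusti fails for every fixed $s$ with $sp<n$, and that it returns logarithmically slowly as $s\nearrow1$. To be precise, let $Q_*(s)$ be the supremum of those $Q$ for which all $Q$-minimizers of \eqref{eq:energy} are continuous. Our main result is that, for $1<p<n$,
\begin{align}\label{eq:threshold}
  Q_*(s)\eqsim\Big(\log\frac1{1-s}\Big)^{p-1}\qquad\text{as $s\nearrow1$}.
\end{align}
The upper bound comes from the explicit function
\begin{align*}
  u(x)=\tanh\Big(\frac{x_n}{|x|}\log\frac1{1-s}\Big).
\end{align*}

The paper has two parts. Section~\ref{sec:energies} contains the energy estimates. Its main point is that, on average over the levels, the interaction across a level set of a quasiminimizer is of order $1-s$, up to a power of $Q$ (Proposition~\ref{prop:locality}). For this we need a pointwise estimate that is stable as $s\nearrow1$, which we take from Behn, Diening, Ok and Rolfes \cite{BDOR24}.

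Section~\ref{sec:regularity} contains the regularity theory. We prove that all quasiminimizers are continuous exactly when $sp\ge n$ (Theorem~\ref{thm:fixed}), that a H\"older estimate independent of $s$ holds below the threshold \eqref{eq:threshold} (Theorem~\ref{thm:Holder}), and that both continuity and local boundedness fail above it (Theorem~\ref{thm:sharp}). In Appendix~\ref{sec:appendix} we show that for $sp<n$ logarithmic potentials of positive measures are quasiminimizers. This provides examples which are unbounded on every open set.

\section{Fractional energies and quasiminimizers}
\label{sec:energies}

In this section we fix the setting and collect the estimates that hold for every value of $Q$. We track the dependence on $s$ and on $Q$ throughout.

\subsection{Fractional energies}
\label{ssec:energies}

Throughout the paper $n\ge2$, $1<p<\infty$, $s\in(0,1)$ and
\begin{align*}
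  \delta\coloneqq1-s .
\end{align*}
All sets and functions are measurable, and functions are real valued. The ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r\coloneqq B_r(0)$. For a ball $B$, we write $aB$ for the concentric ball dilated by $a$, and $\mean v_B\coloneqq\fint_Bv\,dx$. The centered Hardy--Littlewood maximal operator is denoted by $\cM$. The constants hidden in $\lesssim$ and $\eqsim$ depend only on $n$ and $p$, unless we say otherwise.

For $U\subset\RRn\times\RRn$ let
\begin{align*}
  \cJ(v\,|\,U)\coloneqq\iint_U|v(x)-v(y)|^p\,d\nu,\qquad\text{where}\quad d\nu\coloneqq\delta\,\frac{dx\,dy}{|x-y|^{n+sp}} .
\end{align*}
For a ball $B$ we abbreviate $\cJ(v\,|\,B)\coloneqq\cJ(v\,|\,B\times B)$. With $C_K\coloneqq(K^c\times K^c)^c$ we have $\cE(v;K)=\cJ(v\,|\,C_K)$. The \emph{energy density}
\begin{align*}
  g_v(x)\coloneqq\delta\int_\RRn\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dy
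\end{align*}
satisfies
\begin{align}\label{eq:density}
  \int_Kg_v\,dx\le\cE(v;K)\le2\int_Kg_v\,dx .
\end{align}

We measure the size of $v$ at the scale of a ball $B=B_r(x_0)$ by
\begin{align*}
  T(v;B)\coloneqq r^{sp}\int_\RRn\frac{|v(y)|^p}{(r+|y-x_0|)^{n+sp}}\,dy .
\end{align*}
Then $\fint_{4B}|v|^p\,dx\lesssim T(v;B)$, and $T$ takes comparable values on intersecting balls of comparable radii. For $x\in4B$ we have $|x-y|\le4(r+|y-x_0|)$, and hence
\begin{align}\label{eq:tail-density}
  \delta\,T\big(v-v(x);B\big)\lesssim r^{sp}g_v(x).
\end{align}

\subsection{Quasiminimizers}

Let $\Omega\subset\RRn$ be open and let $Q\ge1$.

\begin{definition}\label{def:Qmin}
  A function $u\colon\RRn\to\RR$ is a \emph{$Q$-minimizer in $\Omega$} if for every $K\Subset\Omega$ we have $\cE(u;K)<\infty$ and $\cE(u;K)\le Q\,\cE(v;K)$ for all $v$ with $v=u$ on $K^c$.
\end{definition}

This property is preserved by translations and dilations of the variable and by affine maps of the values. By \eqref{eq:tail-density}, a quasiminimizer satisfies $T(u;B)<\infty$ for every ball $B$.

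\begin{remark}
  It makes no difference if only open sets $K$ are admitted in Definition~\ref{def:Qmin}. Given $K$, choose decreasing open sets $K\subset K_i\Subset\Omega$ with $|K_i\setminus K|\to0$. If $v=u$ on $K^c$, then $\cE(v;K_i)=\cE(v;K)+\cJ(u\,|\,C_{K_i}\setminus C_K)$, and the last term tends to zero.
\end{remark}

Our first estimate uses Widman's hole filling \cite{Wid71}, as in the local case \cite{GG84}.

\begin{lemma}[Caccioppoli]\label{lem:caccioppoli}
  Let $u$ be a $Q$-minimizer in $\Omega$, let $B=B_r(x_0)$ satisfy $2B\Subset\Omega$, and let $c\in\RR$. Put $S\coloneqq\fint_{4B}|u-c|^p\,dx+\delta\,T(u-c;B)$. Then for $r\le\rho<R\le2r$
  \begin{align}\label{eq:hole}
    \int_{B_\rho(x_0)}g_u\,dx\lesssim Q\int_{B_R(x_0)\setminus B_\rho(x_0)}g_u\,dx+Q\Big(\frac r{R-\rho}\Big)^pr^{n-sp}S .
  \end{align}
  Moreover,
  \begin{align}\label{eq:caccioppoli}
    \fint_Bg_u\,dx\lesssim Q^{2p+1}r^{-sp}S\lesssim Q^{2p+1}r^{-sp}\,T(u-c;B).
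  \end{align}
\end{lemma}

\begin{proof}
  We may assume that $B=B_1$ and $c=0$. Let $\ind_{B_\rho}\le\eta\le\ind_{B_R}$ with $|\nabla\eta|\le(R-\rho)^{-1}$, and put $v\coloneqq(1-\eta)u$. Then
  \begin{align*}
    v(x)-v(y)=(1-\eta(x))(u(x)-u(y))+u(y)(\eta(y)-\eta(x)).
  \end{align*}
  Furthermore,
  \begin{align*}
    \delta\int_{B_2}\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{n+sp}}\,dx\lesssim\frac{\ind_{B_4}(y)}{(R-\rho)^p}+\frac\delta{(1+|y|)^{n+sp}} .
  \end{align*}
  Hence $\int_{B_R}g_v\,dx\lesssim\int_{B_R\setminus B_\rho}g_u\,dx+(R-\rho)^{-p}S$. Quasiminimality with $K=B_R$ and \eqref{eq:density} give \eqref{eq:hole}.

  Let $E(\rho)\coloneqq\int_{B_\rho}g_u\,dx$. By \eqref{eq:hole} we have $E(\rho)\le\theta E(R)+(R-\rho)^{-p}S$, where $\theta=CQ/(CQ+1)$. We iterate this along the radii $2-1/j$, $j\ge1$. Since $E(2)<\infty$, we obtain
  \begin{align*}
    E(1)\le S\sum_{j\ge1}\theta^{j-1}j^p(j+1)^p\lesssim(1-\theta)^{-2p-1}S\lesssim Q^{2p+1}S ,
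  \end{align*}
  which is \eqref{eq:caccioppoli}.
\end{proof}

\subsection{Sobolev--Poincar\'e inequalities}

We use the following Riesz potential estimate from \cite[Lemma~A.1]{BDOR24}. It is a pointwise form of the Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM02}. If $\alpha\in(0,1)$, $B$ is a ball, $v\in L^1(B)$ and $x\in B$ is a Lebesgue point of $v$, then
\begin{align}\label{eq:riesz}
  |v(x)-\mean v_B|\le C(n)(1-\alpha)\int_B\int_B\frac{|v(y)-v(z)|}{|y-z|^{n+\alpha}}\,dy\,\frac{dz}{|x-z|^{n-\alpha}} .
\end{align}
For the rest of the paper we fix the exponents
\begin{align*}
  \kappa\coloneqq\min\Big\{p,1+\frac1{4n}\Big\}\qquad\text{and}\qquad q\coloneqq\frac{1+\kappa}2\,p\in(p,\kappa p).
\end{align*}
The next lemma is derived from \eqref{eq:riesz} as in \cite{BDOR24}.

\begin{lemma}\label{lem:sobolev}
  Let $s\ge\frac23$, let $B$ be a ball of radius $r$, and let $v\in L^1(B)$. Then at every Lebesgue point $x\in B$
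  \begin{align}\label{eq:pointwise}
    |v(x)-\mean v_B|\lesssim r^s\cM\big(\ind_Bg_v^{1/p}\big)(x).
  \end{align}
  Moreover,
  \begin{align}
    \label{eq:sobolev-low}
    \fint_B|v-\mean v_B|^p\,dx&\lesssim r^{sp}\bigg(\fint_Bg_v^{1/\kappa}\,dx\bigg)^\kappa,\\
    \label{eq:sobolev-high}
    \bigg(\fint_B|v-\mean v_B|^{\kappa p}\,dx\bigg)^{1/\kappa}&\lesssim r^{sp-n}\cJ(v\,|\,B).
  \end{align}
  If $|\{v=0\}\cap B|\ge2^{-n-1}|B|$, then the mean value in \eqref{eq:sobolev-high} may be omitted.
\end{lemma}

\begin{proof}
  Let $g(z)\coloneqq\delta\int_B|v(y)-v(z)|^p|y-z|^{-n-sp}\,dy\le g_v(z)$, and take $\alpha=s-\delta\ge\frac13$ in \eqref{eq:riesz}. Then $1-\alpha=2\delta$. By H\"older's inequality the inner integral in \eqref{eq:riesz} is at most
  \begin{align*}
    \Big(\frac{g(z)}\delta\Big)^{1/p}\bigg(\int_B|y-z|^{\delta p'-n}\,dy\bigg)^{1/p'}\lesssim\frac{r^\delta}\delta\,g(z)^{1/p}.
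  \end{align*}
  Since $|x-z|\le2r$, it follows that
  \begin{align*}
    |v(x)-\mean v_B|\lesssim r^{s-1/3}\int_Bg(z)^{1/p}|x-z|^{1/3-n}\,dz .
  \end{align*}
  A decomposition into dyadic annuli gives \eqref{eq:pointwise}. By Young's inequality, convolution with $|z|^{1/3-n}$ maps $L^a(B)$ to $L^b(B)$ if $1\le a\le b$ and $\frac1a-\frac1b\le\frac1{4n}$. The choices $(a,b)=(p/\kappa,p)$ and $(a,b)=(p,\kappa p)$ give \eqref{eq:sobolev-low} and \eqref{eq:sobolev-high}. Under the last assumption of the lemma we have $|\mean v_B|\le2^{n+1}\fint_B|v-\mean v_B|\,dx$, so the mean value can be omitted.
\end{proof}

\subsection{Almost locality}

We now show that, for $s$ close to $1$, almost all of the energy of a quasiminimizer comes from pairs for which both $|x-y|$ and $|u(x)-u(y)|$ are small. The proof combines a reverse H\"older inequality, in the spirit of \cite{GG84,KMS15}, with a maximal function argument similar to that of Nguyen \cite{Ngu06}.

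\begin{proposition}[Almost locality]\label{prop:locality}
  Let $s\ge\frac23$, and let $u$ be a $Q$-minimizer in $\Omega\Supset B_{22}$ with $T(u;B_1)\le\tau$. Then for every $h\in(0,1]$
  \begin{align*}
    \iint_{B_1\times\RRn}\min\Big\{1,\frac{|u(x)-u(y)|+|x-y|}h\Big\}\,|u(x)-u(y)|^p\,d\nu\lesssim\delta\,Q^{4p+2}\log\frac eh ,
  \end{align*}
  where the hidden constant depends on $n$, $p$ and $\tau$.
\end{proposition}

\begin{proof}
  Put $f\coloneqq\ind_{B_6}g_u$ and $G\coloneqq\cM(f^{1/p})$.

  \textit{Step 1.} We show that
  \begin{align}\label{eq:LlogL}
    \int_\RRn G^p\log(e+G)\,dx\lesssim Q^{4p+2}.
  \end{align}
  By \eqref{eq:caccioppoli} we have $\|f\|_1\le\int_{B_{11}}g_u\,dx\lesssim Q^{2p+1}$. Let $B$ be a ball with center in $B_7$ and radius $r\le1$, and let $c\coloneqq\mean u_{4B}$. Minkowski's inequality, \eqref{eq:tail-density} and $\kappa\le p$ yield
  \begin{align*}
    \delta\,T(u-c;B)\le\delta\bigg(\fint_{4B}T\big(u-u(x);B\big)^{1/p}\,dx\bigg)^p\lesssim r^{sp}\bigg(\fint_{4B}g_u^{1/\kappa}\,dx\bigg)^\kappa .
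  \end{align*}
  Together with \eqref{eq:caccioppoli} and \eqref{eq:sobolev-low} this gives
  \begin{align*}
    \fint_Bg_u\,dx\lesssim Q^{2p+1}\bigg(\fint_{4B}g_u^{1/\kappa}\,dx\bigg)^\kappa .
  \end{align*}
  Therefore $\cM f\lesssim\|f\|_1+Q^{2p+1}\cM(\ind_{B_{11}}g_u^{1/\kappa})^\kappa$ on $B_7$. As $\cM$ is bounded on $L^\kappa$, we get $\int_{B_7}\cM f\,dx\lesssim Q^{4p+2}$.

  Stein's reverse weak type inequality \cite{Ste69} states that
  \begin{align*}
    \frac1t\int_{\{f>t\}}f\,dx\lesssim|\{\cM f>c_nt\}|\qquad\text{for all $t>0$}.
  \end{align*}
  The set on the right lies in $B_7$ if $t\ge t_0\coloneqq CQ^{2p+1}$ and $C$ is large. Integrating over $t\ge t_0$, we find
  \begin{align*}
    \int_\RRn f\log(e+f)\,dx\lesssim\int_{B_7}\cM f\,dx+\|f\|_1\log(e+t_0)\lesssim Q^{4p+2}.
  \end{align*}
  Finally, we multiply the weak type bound $|\{G>t\}|\lesssim t^{-1}\int_{\{f^{1/p}>t/2\}}f^{1/p}\,dx$ by $t^{p-1}\log(e+t)$ and integrate over $t>0$. Since $p>1$, this proves \eqref{eq:LlogL}.

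  \textit{Step 2.} The pairs with $x\in B_1$ and $y\notin B_2$ contribute at most $C\delta\,T(u;B_1)$. For Lebesgue points $x,y\in B_2$ we apply \eqref{eq:pointwise} in the ball $B_{|x-y|}(\frac{x+y}2)\subset B_6$. By symmetry it is enough to consider the pairs with $G(y)\le G(x)$. For these, with $t=|x-y|\le4$,
  \begin{align*}
    |u(x)-u(y)|\lesssim G(x)\,t^s\qquad\text{and}\qquad|u(x)-u(y)|+t\lesssim(1+G(x))\,t^s .
  \end{align*}
  So the integral over $B_2\times B_2$ is bounded by a multiple of
  \begin{align*}
    \delta\int_{B_2}G^p\int_0^4\min\Big\{1,\frac{(1+G)\,t^s}h\Big\}\frac{dt}t\,dx\lesssim\delta\int_{B_2}G^p\log\frac{e(1+G)}h\,dx .
  \end{align*}
  The assertion now follows from \eqref{eq:LlogL}.
\end{proof}

\section{Regularity theory for nonlocal quasiminimizers}
\label{sec:regularity}

In this section we determine when quasiminimizers are continuous. As usual, continuity refers to a suitable representative.

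\subsection{Main results}

We state three theorems. The first one concerns a fixed order $s$ and arbitrary $Q$. The other two together give \eqref{eq:threshold}.

\begin{theorem}[Fixed order]\label{thm:fixed}
  If $sp\ge n$, then every quasiminimizer in $\Omega$ is locally H\"older continuous in $\Omega$. If $sp<n$, then there is a quasiminimizer in $\RRn$ which is essentially unbounded on every nonempty open set.
\end{theorem}

\begin{theorem}[H\"older continuity]\label{thm:Holder}
  There are constants $c_0,C_0>0$, depending only on $n$ and $p$, with the following property. Suppose that
  \begin{align}\label{eq:condition}
    1\le Q\le c_0\Big(\log\frac1{1-s}\Big)^{p-1},
  \end{align}
  and put $\alpha\coloneqq\exp(-C_0Q^{1/(p-1)})$. Then every $Q$-minimizer $u$ in $\Omega$ belongs to $C^\alpha_{\mathrm{loc}}(\Omega)$. For every ball $B$ of radius $R$ with $2B\Subset\Omega$,
  \begin{align}\label{eq:Holder}
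    \|u\|_{L^\infty(B)}+R^\alpha[u]_{C^\alpha(B)}\le\alpha^{-1}\,T(u;B)^{1/p}.
  \end{align}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
  Let $1<p<n$, $s\in[\frac12,1)$ and $N\coloneqq\log\frac1{1-s}$. Then the bounded discontinuous function $u$ and the unbounded function $\tilde u$ given by
  \begin{align}\label{eq:examples}
    u(x)\coloneqq\tanh\Big(N\frac{x_n}{|x|}\Big),\qquad\tilde u(x)\coloneqq u(x)+(1-s)\log|x|
  \end{align}
  are $Q$-minimizers in $\RRn$ with $Q=C(n,p)\,N^{p-1}$.
\end{theorem}

\begin{remark}
  Since members of the fractional De Giorgi classes of \cite{Coz17,Coz19} are locally bounded, quasiminimizers need not belong to these classes when $sp<n$. For $p>n$ and $s$ close to $1$, no restriction on $Q$ is needed, by Theorem~\ref{thm:fixed}. In the borderline case $p=n$, Theorems~\ref{thm:fixed} and~\ref{thm:Holder} show that $Q_*(s)$ is finite and tends to infinity as $s\nearrow1$, but we do not determine the rate.
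\end{remark}

Each of the next three subsections proves one of these theorems.

\subsection{Quasiminimizers of fixed order}

The positive statement in Theorem~\ref{thm:fixed} needs only hole filling. The counterexample is constructed in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  Let $sp\ge n$, let $u$ be a $Q$-minimizer in $\Omega$, and let $B=B_r(x_0)$ with $2B\Subset\Omega$. Choose $x\in2B\setminus B$ with $g_u(x)\le\fint_{2B\setminus B}g_u\,dy$. We apply \eqref{eq:hole} with $\rho=r$, $R=2r$ and $c=u(x)$. In view of \eqref{eq:tail-density} this gives
  \begin{align*}
    \int_Bg_u\,dy\lesssim\frac Q\delta\int_{2B\setminus B}g_u\,dy .
  \end{align*}
  Hence $\int_Bg_u\,dy\le\theta\int_{2B}g_u\,dy$ with $\theta=\theta(n,p,s,Q)<1$. By iteration there is $\gamma>0$ such that $\int_Bg_u\,dy=O(r^\gamma)$ as $r\to0$, locally uniformly in $x_0$. By Jensen's inequality,
  \begin{align*}
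    \fint_B|u-\mean u_B|^p\,dy\lesssim\delta^{-1}r^{sp-n}\int_Bg_u\,dy=O(r^\gamma).
  \end{align*}
  So $u$ is locally H\"older continuous by Campanato's criterion.

  Now let $sp<n$. Take a dense sequence $(z_j)$ in $\RRn$ and numbers $c_j>0$ with $\sum_jc_j\log(e+|z_j|)<\infty$. By Proposition~\ref{prop:potential}, the function $u(x)\coloneqq\sum_jc_j\log|x-z_j|$ is a quasiminimizer in $\RRn$. Near $z_j$ we have $u(x)\le c_j\log|x-z_j|+C_j$. Thus $u$ is essentially unbounded on every nonempty open set.
\end{proof}

\subsection{H\"older continuity}

We begin with a De Giorgi type inequality, which holds up to an error of order $\delta$. Its main term has to be linear in $Q$, so the iteration from Lemma~\ref{lem:caccioppoli} is too expensive. Instead we cut $u$ with an obstacle that blows up inside the ball, and we average over a family of such obstacles.

\begin{lemma}\label{lem:DG}
  Let $s$ and $u$ be as in Proposition~\ref{prop:locality}. Then for all $k\in\RR$, $h\in(0,1]$ and $0<\rho<R\le1$
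  \begin{align}\label{eq:DG}
    \cJ\big((u-k-h)_+\,|\,B_\rho\big)\lesssim\frac{Qh^p}{(R-\rho)^p}\int_{B_R\cap\{u>k\}}\!\!\Big(1+\frac{u-k}h\Big)^qdx+\frac{\delta\,Q^{4p+3}}{h(R-\rho)},
  \end{align}
  where the hidden constant depends on $n$, $p$ and $\tau$.
\end{lemma}

\begin{proof}
  Put $d\coloneqq R-\rho$, $w\coloneqq(u-k)/h$ and $\phi(x)\coloneqq\min\{1,(|x|-\rho)_+/d\}$. Note that $g_\phi\lesssim d^{-p}$. With $m\coloneqq p/(q-p)$ define
  \begin{align*}
    \Theta(t)\coloneqq\begin{cases}(1-t)^{-m}-1&\text{for }0\le t<1,\\ \infty&\text{for }t\ge1,\end{cases}
    \qquad\Gamma(a)\coloneqq1-(1+a_+)^{-1/m}.
  \end{align*}
  The function $\Gamma$ is Lipschitz, and on $[0,\infty)$ it is the inverse of $\Theta$. Moreover, $\Theta'=m(1+\Theta)^{q/p}$ on $[0,1)$. For $0<t<\Gamma(1)$ let
  \begin{align*}
    \psi_t\coloneqq\Theta(\phi+t),\qquad z_t\coloneqq\min\{w,\psi_t\},\qquad K_t\coloneqq\{w>\psi_t\}=\{\Gamma(w)-\phi>t\}.
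  \end{align*}
  Then $B_\rho\cap\{u>k+h\}\subset K_t\subset B_R\cap\{u>k\}$, and $k+hz_t=u$ on $K_t^c$. Therefore
  \begin{align}\label{eq:DG-test}
    \cJ\big((u-k-h)_+\,|\,B_\rho\big)\le\cE(u;K_t)\le Qh^p\,\cE(z_t;K_t).
  \end{align}

  Consider a pair $(x,y)\in C_{K_t}$. After exchanging the two points if necessary, we have $x\in K_t$, and either $y\notin K_t$, or $y\in K_t$ and $w(y)\le w(x)$. Put $a\coloneqq w(x)>0$. In both cases
  \begin{align*}
    z_t(x)=\min\{a,\psi_t(x)\},\qquad\big|z_t(y)-\min\{a,\psi_t(y)\}\big|\le\ind_{K_t^c}(y)\,|w(x)-w(y)|.
  \end{align*}
  The function $\min\{a,\Theta\}$ has Lipschitz constant $m(1+a)^{q/p}$. Hence
  \begin{align*}
    |z_t(x)-z_t(y)|\le m(1+w(x))^{q/p}|\phi(x)-\phi(y)|+\ind_{K_t^c}(y)\,|w(x)-w(y)|,
  \end{align*}
  and integration gives
  \begin{align}\label{eq:DG-competitor}
    h^p\,\cE(z_t;K_t)\lesssim\frac{h^p}{d^p}\int_{B_R\cap\{u>k\}}(1+w)^q\,dx+\cJ(u\,|\,K_t\times K_t^c).
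  \end{align}
  For a fixed pair $(x,y)$, the set of $t\in(0,\Gamma(1))$ with $x\in K_t$ and $y\notin K_t$ has measure at most
  \begin{align*}
    &\min\big\{1,|\Gamma(w(x))-\Gamma(w(y))|+|\phi(x)-\phi(y)|\big\}\\
    &\qquad\lesssim\min\Big\{1,\frac{|u(x)-u(y)|+|x-y|}{hd}\Big\}.
  \end{align*}
  By Proposition~\ref{prop:locality}, the average over $t$ of the last term in \eqref{eq:DG-competitor} is at most $C\delta Q^{4p+2}/(hd)$. Averaging \eqref{eq:DG-test} over $t$ yields \eqref{eq:DG}.
\end{proof}

The function $\tilde u$ in Theorem~\ref{thm:sharp} shows that local boundedness has the same threshold as continuity, and we prove both at once. The next lemma reduces the oscillation of a function which takes values in $[-1,1]$ up to a small error in $L^q$. To get the right power of $Q$, we run De Giorgi's iteration on blocks of dyadic levels, that is, essentially on $\log(1-u)$. This use of the logarithm goes back to Moser \cite{Mos60}, and to Bombieri and Giusti \cite{BG72} for the dependence on the ellipticity.

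\begin{lemma}[Oscillation decay]\label{lem:decay}
  For every $\tau>0$ there are $\Lambda=\Lambda(n,p)\ge1$ and $C_1=C_1(n,p,\tau)\ge1$ such that the following holds. Let $L\ge C_1Q^{1/(p-1)}$ be an integer, and put
  \begin{align*}
    \ep\coloneqq2^{-\Lambda L},\qquad\lambda\coloneqq1-2^{-4L-3}.
  \end{align*}
  Suppose that $s\ge\frac23$ and $\delta\,Q^{4p+3}\le\ep$. Let $u$ be a $Q$-minimizer in $\Omega\Supset B_{22}$ with $T(u;B_1)\le\tau$ and
  \begin{align}\label{eq:almost-bounded}
    \int_{B_1}(|u|-1)_+^q\,dx\le\ep .
  \end{align}
  Then there is $c\in[-1,1]$ such that $x\mapsto(u(x/4)-c)/\lambda$ also satisfies \eqref{eq:almost-bounded}.
\end{lemma}

\begin{proof}
  In this proof the constants may depend on $\tau$, but not on $C_1$. Replacing $u$ by $-u$ if necessary, we assume that $u\le0$ on at least half of $B_{1/2}$. We set
  \begin{align*}
    M\coloneqq4L,\qquad h_*\coloneqq2^{-M-2},\qquad\ep_1\coloneqq2^{(q+1)M}\ep,\qquad\beta\coloneqq\frac qp\Big(1-\frac1\kappa\Big).
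  \end{align*}
  We fix $\Lambda$ by $\Lambda\beta=4(q+1)(1+\beta)+1$, so that
  \begin{align}\label{eq:eps1}
    \ep_1^{1+\beta}=2^{-L}\ep .
  \end{align}
  Finally, let $k_i\coloneqq1-2^{-i}$ and $Y(i,R)\coloneqq|B_R\cap\{u>k_i\}|$.

  \textit{Step 1.} Let $i\ge0$ and $\ell\ge1$ be integers with $i+\ell\le M$, and let $\frac12\le\rho<R\le1$. We show that
  \begin{align}\label{eq:block}
    Y(i+\ell+1,\rho)^{1/\kappa}\lesssim\frac{Q\ell^{1-p}}{(R-\rho)^p}\big(Y(i,R)+\ep_1\big)+\ep_1 .
  \end{align}
  For $i\le l<i+\ell$ let $f_l\coloneqq\min\{1,2^{l+2}(u-k_{l+1})_+\}$. This function vanishes where $u\le k_{l+1}$ and equals $1$ where $u\ge k_{l+2}$. We apply \eqref{eq:DG} with $k=k_l$ and $h=2^{-l-1}$. Then $k+h=k_{l+1}$ and $1+(u-k)/h\le3+(u-1)_+/h$. So \eqref{eq:almost-bounded} and the assumption on $\delta$ give
  \begin{align}\label{eq:layer}
    \cJ(f_l\,|\,B_\rho)\lesssim\frac{Q\big(Y(l,R)+2^{lq}\ep\big)}{(R-\rho)^p}+\frac{2^{l(p+1)}\ep}{R-\rho}\lesssim\frac{Q\big(Y(i,R)+\ep_1\big)}{(R-\rho)^p}.
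  \end{align}

  Let $F\coloneqq\ell^{-1}\sum_{l=i}^{i+\ell-1}f_l$. The intervals $(k_{l+1},k_{l+2})$ are consecutive and have length at least $h_*$. Thus, if $|u(x)-u(y)|<h_*$, at most two of the differences $f_l(x)-f_l(y)$ are nonzero, and
  \begin{align*}
    |F(x)-F(y)|^p\le2^{p-1}\ell^{-p}\sum_{l}|f_l(x)-f_l(y)|^p .
  \end{align*}
  For the other pairs we use $|F(x)-F(y)|\le|u(x)-u(y)|/h_*$. By Proposition~\ref{prop:locality} they contribute at most $Ch_*^{-p-1}\delta Q^{4p+2}\lesssim\ep_1$ to $\cJ(F\,|\,B_\rho)$. With \eqref{eq:layer} we see that $\cJ(F\,|\,B_\rho)$ is bounded by a multiple of the right hand side of \eqref{eq:block}. Now $F=0$ where $u\le0$, and $F=1$ where $u>k_{i+\ell+1}$. Hence \eqref{eq:block} follows from \eqref{eq:sobolev-high} without the mean value.

  \textit{Step 2.} We show that, if $C_1$ is large,
  \begin{align}\label{eq:small-level}
    Y(M,\tfrac12)\lesssim\ep_1 .
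  \end{align}
  For $0\le j\le L$ define
  \begin{align*}
    \ell_j\coloneqq\lceil2^{-j}L\rceil,\quad i_j\coloneqq\sum_{l<j}(\ell_l+1),\quad\rho_j\coloneqq\tfrac12+2^{-j-1},\quad Y_j\coloneqq Y(i_j,\rho_j).
  \end{align*}
  Then $i_L\le4L=M$, the sequence $Y_j$ is nonincreasing, and $Y(M,\frac12)\le Y_L$. Let $\gamma\in(0,1]$ be a constant to be fixed below, and let $C_1$ be so large that $QL^{1-p}\le\gamma$. Then \eqref{eq:block} gives
  \begin{align*}
    Y_{j+1}^{1/\kappa}\le C_24^{pj}(\gamma Y_j+\ep_1)\qquad\text{for $0\le j<L$},
  \end{align*}
  with $C_2$ independent of $\gamma$. Suppose that $Y_L>\ep_1/\gamma$. With $b\coloneqq4^{p\kappa}$ we then have $Y_{j+1}\le(2C_2\gamma)^\kappa b^jY_j^\kappa$ for $j<L$. Define $c_*>0$ and $Z_j$ by
  \begin{align*}
    c_*^{\kappa-1}=(2C_2\gamma)^\kappa b^{1/(\kappa-1)},\qquad Z_j\coloneqq c_*b^{j/(\kappa-1)}Y_j .
  \end{align*}
  The recursion becomes $Z_{j+1}\le Z_j^\kappa$. We fix $\gamma=\gamma(n,p,\tau)$ so small that $c_*|B_1|\le\frac12$. Then $Z_0\le\frac12$, and therefore
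  \begin{align*}
    2^{-\Lambda L}\le\ep_1/\gamma<Y_L\le c_*^{-1}2^{-\kappa^L}.
  \end{align*}
  Since $L\ge C_1$, this is impossible for large $C_1$. So $Y_L\le\ep_1/\gamma$, which proves \eqref{eq:small-level}.

  \textit{Step 3.} Let $(v,k)$ be either $(u,1-4h_*)$ or $(-u,1+h_*)$. In both cases
  \begin{align*}
    \int_{B_{1/2}\cap\{v>k\}}\Big(1+\frac{v-k}{h_*}\Big)^qdx\lesssim\ep_1 .
  \end{align*}
  In the first case $k=k_M$, and this follows from \eqref{eq:small-level} and \eqref{eq:almost-bounded}. In the second case it follows from \eqref{eq:almost-bounded} alone. Let $f\coloneqq(v-k-h_*)_+$. Since $Qh_*^p\le L^{p-1}h_*^p\le1$, estimate \eqref{eq:DG} yields $\cJ(f\,|\,B_{1/4})\lesssim\ep_1$. Moreover, $|B_{1/4}\cap\{f>0\}|\lesssim\ep_1$, and by \eqref{eq:eps1} this is less than $\frac12|B_{1/4}|$ for large $C_1$. H\"older's inequality, \eqref{eq:sobolev-high} and \eqref{eq:eps1} now give
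  \begin{align*}
    \int_{B_{1/4}}f^q\,dx\le\|f\|_{L^{\kappa p}(B_{1/4})}^q\,|B_{1/4}\cap\{f>0\}|^{1-\frac q{\kappa p}}\lesssim\ep_1^{1+\beta}=2^{-L}\ep .
  \end{align*}
  We have $[-1-2h_*,1-3h_*]=[c-\lambda,c+\lambda]$ with $c\coloneqq-\frac52h_*$. Adding the two cases, we obtain
  \begin{align*}
    \int_{B_1}\Big(\frac{|u(x/4)-c|}\lambda-1\Big)_+^q\,dx=\frac{4^n}{\lambda^q}\int_{B_{1/4}}(|u-c|-\lambda)_+^q\,dx\lesssim2^{-L}\ep .
  \end{align*}
  For large $C_1$ the left hand side is at most $\ep$, as required.
\end{proof}

It remains to iterate Lemma~\ref{lem:decay} and to control $T$ along the way.

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
  Let $\tau=\tau(n,p)$ be the constant that appears in \eqref{eq:tail-induction} below. Take $L\coloneqq\lceil C_1Q^{1/(p-1)}\rceil$, and let $\ep$ and $\lambda$ be as in Lemma~\ref{lem:decay}. Then $Q^{4p+3}/\ep\le\exp(CQ^{1/(p-1)})$. So for small $c_0$, condition \eqref{eq:condition} implies $s\ge\frac23$ and $\delta Q^{4p+3}\le\ep$.

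  We may assume that $H\coloneqq T(u;B)^{1/p}>0$. Fix $z\in B$, and put $r_j\coloneqq4^{-j}R/22$ and $B^j\coloneqq B_{r_j}(z)$. Then $22B^j\Subset\Omega$ and $T(u;B^0)\lesssim H^p$. By \eqref{eq:sobolev-high} and \eqref{eq:caccioppoli} we also have $(\fint_{B^0}|u|^q\,dx)^{1/q}\lesssim Q^3H$. Hence, with $\omega_0\coloneqq CQ^3\ep^{-1/q}H$ and $C$ large,
  \begin{align}\label{eq:start}
    T(u;B^0)\le\omega_0^p\qquad\text{and}\qquad r_0^{-n}\int_{B^0}|u|^q\,dx\le\ep\,\omega_0^q .
  \end{align}
  Let $\omega_j\coloneqq\lambda^j\omega_0$. We construct numbers $m_j$ with $m_0=0$ and $|m_{j+1}-m_j|\le\omega_j$ such that all the functions
  \begin{align*}
    u_j(x)\coloneqq\frac{u(z+r_jx)-m_j}{\omega_j}
  \end{align*}
  satisfy \eqref{eq:almost-bounded}. For $j=0$ this holds by \eqref{eq:start}. Suppose that $m_0,\dots,m_j$ have been found. Since $\ep\le1$,
  \begin{align}\label{eq:campanato}
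    \fint_{B^i}|u-m_i|^p\,dx\lesssim\omega_i^p\qquad\text{for $i\le j$}.
  \end{align}
  Also $|m_j-m_i|\le(j-i)\omega_i$. We split $\RRn$ along the balls $B^i$ and use \eqref{eq:start} and \eqref{eq:campanato} to get
  \begin{align*}
    T(u-m_j;B^j)&\lesssim\sum_{i=0}^j4^{-(j-i)sp}\fint_{B^i}|u-m_j|^p\,dx+4^{-jsp}\,T(u-m_j;B^0)\\
    &\lesssim\omega_j^p\sum_{l=0}^j(l+1)^p(4^s\lambda)^{-lp}.
  \end{align*}
  As $4^s\lambda\ge4^{2/3}/2>1$, it follows that
  \begin{align}\label{eq:tail-induction}
    T(u_j;B_1)\le\tau
  \end{align}
  with a constant $\tau$ that depends only on $n$ and $p$, and in particular not on $L$. So Lemma~\ref{lem:decay} applies to $u_j$, and we can take $m_{j+1}\coloneqq m_j+c\,\omega_j$.

  Thus \eqref{eq:campanato} holds for all $i$ and all $z\in B$, with $m_i=m_i(z)$. If $z$ is a Lebesgue point, then $m_j(z)\to u(z)$, and hence $|u(z)-m_j(z)|\le\omega_j/(1-\lambda)$. In particular $|u(z)|\le\omega_0/(1-\lambda)$. If $z,z'\in B$ are Lebesgue points with $|z-z'|\le r_j$, then \eqref{eq:campanato} gives $|m_j(z)-m_j(z')|\lesssim\omega_j$, and so $|u(z)-u(z')|\lesssim\omega_j/(1-\lambda)$. Finally,
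  \begin{align*}
    \log_4\frac1\lambda\ge2^{-4L-4}\qquad\text{and}\qquad\frac{\omega_0}{1-\lambda}\le\exp\big(CQ^{1/(p-1)}\big)H .
  \end{align*}
  This implies \eqref{eq:Holder} if $C_0$ is large enough.
\end{proof}

\subsection{Sharpness}

In this subsection $1<p<n$, $s\ge\frac12$, $N=\log(1/\delta)\ge\log2$, and $u$, $\tilde u$ are given by \eqref{eq:examples}. We write
\begin{align*}
  \xi(x)\coloneqq\frac{x_n}{|x|},\qquad w\coloneqq1-u^2,\qquad d\mu\coloneqq|x|^{-sp}\,dx .
\end{align*}
Direct calculation shows that $|\nabla\xi|\le1/|x|$ and
\begin{align}\label{eq:derivatives}
  w\eqsim e^{-2N|\xi|},\quad|\nabla u|\le\frac{Nw}{|x|},\quad\partial_nu=\frac{Nw(1-\xi^2)}{|x|},\quad|\nabla^2u|\lesssim\frac{N^2}{|x|^2}.
\end{align}
We first bound the energy of $u$ from above.

\begin{lemma}\label{lem:upper}
  We have $g_u(x)\lesssim\big(N^pw(x)^p+\delta\big)|x|^{-sp}$ for all $x\ne0$.
\end{lemma}

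\begin{proof}
  By homogeneity let $|x|=1$. On the set $|y-x|\le\frac1{8N}$ we have $|\nabla u(y)|\lesssim Nw(x)$, so it contributes at most $CN^pw(x)^p$ to $g_u(x)$. Since $|u|\le1$, the remaining $y$ contribute at most $C\delta N^p$. If $|\xi(x)|\le\frac1{2p}$, then $w(x)^p\gtrsim e^{-N}=\delta$ and we are done.

  Otherwise, on the ball $|y-x|\le\frac1{8p}$ the function $\xi$ has constant sign and $|\xi|\ge\frac1{4p}$. There we have $|u(x)-u(y)|\le2e^{-N/(2p)}$. So the $y$ with $|y-x|>\frac1{8N}$ contribute at most $C\delta(N^pe^{-N/2}+1)\lesssim\delta$.
\end{proof}

The two terms in Lemma~\ref{lem:upper} are matched by two lower bounds for competitors. The first one is purely nonlocal: a competitor has to pay for its interaction with the unchanged values, even where it is constant.

\begin{lemma}\label{lem:lower-tail}
  Let $K$ be bounded. If $v=u$ on $K^c$, or if $v=\tilde u$ on $K^c$, then $\delta\,\mu(K)\lesssim\cE(v;K)$.
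\end{lemma}

\begin{proof}
  For $j\in\mathbb Z$ let $A_j\coloneqq B_{2^{j+1}}\setminus B_{2^j}$ and
  \begin{align*}
    A_j^+\coloneqq\{x\in A_j:\xi\ge\tfrac12,\ |x|>\tfrac322^j\},\qquad A_j^-\coloneqq\{x\in A_j:\xi\le-\tfrac12,\ |x|<\tfrac322^j\}.
  \end{align*}
  Then $|A_j^\pm|\ge2\theta|A_j|$ with $\theta=\theta(n)>0$. For both $u$ and $\tilde u$, the values on $A_j^+$ exceed those on $A_j^-$ by at least $2\tanh(N/2)\ge\frac23$. Call $j$ \emph{dense} if $|K\cap A_j|\ge\theta|A_j|$.

  Let $j$ not be dense and let $x\in A_{j-1}\cup A_j$. On one of the two sets $A_j^\pm\setminus K$ we have $|v-v(x)|\ge\frac13$, and this set has measure at least $\theta|A_j|$. Hence
  \begin{align}\label{eq:gv-lower}
    g_v(x)\gtrsim\delta|x|^{-sp}.
  \end{align}
  If no index is dense, the lemma follows. Otherwise let $j_0$ be the largest dense index. Then \eqref{eq:gv-lower} holds whenever $|x|\ge2^{j_0}$. Since $n-sp\ge n-p>0$, we have $\mu(B_{2^{j_0}})\lesssim\mu(K\cap A_{j_0})$. Therefore $\delta\mu(K)\lesssim\delta\mu(K\setminus B_{2^{j_0}})\lesssim\int_Kg_v\,dx$.
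\end{proof}

The second lower bound is of local nature. We select a very small scale and use a Hardy inequality and a calibration for difference quotients at that scale.

\begin{lemma}\label{lem:lower-local}
  Let $K$ be bounded and $v=u$ on $K^c$. Then $N\int_Kw^p\,d\mu\lesssim\cE(v;K)$.
\end{lemma}

\begin{proof}
  Define $a,b\ge0$ by $a^p=\int_Kw^p\,d\mu$ and $b^p=\cE(v;K)$. We may assume that $b<\infty$ and, by truncation, that $|v|\le1$. Put $\varphi\coloneqq v-u\in L^p(\mu)$.

  \textit{Step 1.} For $r>0$ let
  \begin{align*}
    D_r(x)\coloneqq\bigg(\fint_{B_{4r|x|}(x)}\ind_{C_K}(x,z)\,|v(x)-v(z)|^p\,dz\bigg)^{1/p}.
  \end{align*}
  By Fubini's theorem, $\delta\int_0^\infty r^{-sp}\|D_r\|_{L^p(\mu)}^p\frac{dr}r\lesssim b^p$. The interval $[e^{-2/\delta},e^{-1/\delta}]$ has measure $1/\delta$ with respect to $dr/r$, and $r^s\le e^2r$ on it. So we can fix $r$ in this interval such that $D\coloneqq D_r$ satisfies
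  \begin{align}\label{eq:D}
    \|D\|_{L^p(\mu)}\lesssim rb .
  \end{align}
  Note that $r\le e^{-2}$, $rN\le1$ and $(rN^2)^p\lesssim\delta$.

  We claim that
  \begin{align}\label{eq:pair}
    |v(x)-v(x')|\lesssim D(x)+D(x')+r^2N^2\quad\text{if $(x,x')\in C_K$, $|x-x'|\le r|x|$}.
  \end{align}
  Let $B\coloneqq B_{r|x|}(x)$. This ball is contained in the two balls defining $D(x)$ and $D(x')$, and it has comparable measure. If $x,x'\in K$, we average the inequality $|v(x)-v(x')|\le|v(x)-v(z)|+|v(x')-v(z)|$ over $z\in B$. If $|B\cap K|\ge\frac12|B|$, we average it over $z\in B\cap K$. In the remaining case $|B\setminus K|\ge\frac12|B|$ and $\{x,x'\}=\{y,y'\}$ with $y\in K$ and $y'\notin K$. By \eqref{eq:derivatives} there is an affine function $P$ with $|u-v(y)-P|\lesssim r^2N^2$ on $\overline B$. The part of $B$ where $|P|<\eta\sup_B|P|$ has measure at most $C\eta|B|$, so $\sup_B|P|\lesssim\fint_{B\setminus K}|P|\,dz$. Since $v=u$ on $K^c$, we conclude that
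  \begin{align*}
    |v(y')-v(y)|\lesssim\fint_{B\setminus K}|v(z)-v(y)|\,dz+r^2N^2\lesssim D(y)+r^2N^2 .
  \end{align*}
  This proves \eqref{eq:pair}.

  Let $\Psi$ be one of the two maps $x\mapsto(1+r)x$ and $x\mapsto x+r|x|e_n$. Both are bi-Lipschitz homeomorphisms of $\RRn$, and the image of $\mu$ under $\Psi$ has density $1+O(r)$ with respect to $\mu$. Put $K'\coloneqq K\cup\Psi^{-1}(K)$. By Lemma~\ref{lem:lower-tail} we have $\mu(K')\lesssim b^p/\delta$. Therefore \eqref{eq:D} and \eqref{eq:pair} give
  \begin{align}\label{eq:shift}
    \|v\circ\Psi-v\|_{L^p(K',\mu)}\lesssim rb+r^2N^2\delta^{-1/p}b\lesssim rb .
  \end{align}

  \textit{Step 2.} Let $\Psi(x)=(1+r)x$. Then $u\circ\Psi=u$, and so $\varphi\circ\Psi-\varphi=(v\circ\Psi-v)\ind_{K'}$. On the other hand,
  \begin{align*}
    \|\varphi\circ\Psi\|_{L^p(\mu)}=(1+r)^{-(n-sp)/p}\|\varphi\|_{L^p(\mu)}.
  \end{align*}
  Since $n-sp\ge n-p>0$, the triangle inequality and \eqref{eq:shift} show that
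  \begin{align}\label{eq:hardy}
    \|\varphi\|_{L^p(\mu)}\lesssim b .
  \end{align}

  \textit{Step 3.} Let $\Psi(x)=x+r|x|e_n$. Define $\Phi(t)\coloneqq\int_0^t(1-\zeta^2)^{p-1}\,d\zeta$ for $|t|\le1$, and $f\coloneqq\Phi(v)-\Phi(u)$. The function $f\circ\Psi-f$ vanishes outside $K'$, and its integral with respect to $\mu$ is at most $Cr\int|f|\,d\mu$ in modulus. Hence
  \begin{align}\label{eq:calibration}
    \int_{K'}\big(\Phi(u\circ\Psi)-\Phi(u)\big)\,d\mu\le\int_{K'}|\Phi(v\circ\Psi)-\Phi(v)|\,d\mu+Cr\int_K|f|\,d\mu .
  \end{align}
  By \eqref{eq:derivatives} we have $\partial_n\Phi(u)=Nw^p(1-\xi^2)/|x|\ge0$. Along the segment from $x$ to $\Psi(x)$, the function $\xi$ changes by at most $2r$, and so $w\eqsim w(x)$ there. Thus the left hand side of \eqref{eq:calibration} is at least a multiple of $rN\int_{K\cap\{|\xi|\le1/2\}}w^p\,d\mu$. For the same reason $\|w\|_{L^p(K',\mu)}\lesssim a$.

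  For $|t|\le1$ we have $1-t^2\le w+2|t-u|$. Consequently
  \begin{align*}
    |\Phi(v\circ\Psi)-\Phi(v)|&\le|v\circ\Psi-v|\,\big(w+2|\varphi|+2|v\circ\Psi-v|\big)^{p-1},\\
    |f|&\le|\varphi|\,(w+2|\varphi|)^{p-1}.
  \end{align*}
  By H\"older's inequality, \eqref{eq:shift} and \eqref{eq:hardy}, the right hand side of \eqref{eq:calibration} is at most $Crb(a+b)^{p-1}$. Where $|\xi|>\frac12$ we have $Nw^p\lesssim N\delta^p\lesssim\delta$, and Lemma~\ref{lem:lower-tail} applies. Altogether,
  \begin{align*}
    Na^p\lesssim b\,(a+b)^{p-1}.
  \end{align*}
  If $a\le b$, this is the assertion. If $a>b$, it shows that $N\lesssim1$. Then $\delta\gtrsim1$, and $Na^p\lesssim\delta\mu(K)\lesssim b^p$ by Lemma~\ref{lem:lower-tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Let $K$ be bounded and $v=u$ on $K^c$. By \eqref{eq:density} and Lemmas~\ref{lem:upper}, \ref{lem:lower-tail} and~\ref{lem:lower-local},
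  \begin{align*}
    \cE(u;K)\lesssim N^p\int_Kw^p\,d\mu+\delta\mu(K)\lesssim N^{p-1}\cE(v;K),
  \end{align*}
  and the middle expression is finite. This is the statement for $u$.

  Now let $\tilde v=\tilde u$ on $K^c$, and put $\psi(x)\coloneqq\delta\log|x|$. By scaling, $g_\psi(x)\lesssim\delta^p|x|^{-sp}$. So $\cE(\psi;K)$ is finite, and $\cE(\psi;K)\lesssim\cE(\tilde v;K)$ by Lemma~\ref{lem:lower-tail}. The function $\tilde v-\psi$ is a competitor for $u$. Therefore
  \begin{align*}
    \cE(\tilde u;K)&\lesssim\cE(u;K)+\cE(\psi;K)\\
    &\lesssim N^{p-1}\cE(\tilde v-\psi;K)+\cE(\psi;K)\lesssim N^{p-1}\cE(\tilde v;K),
  \end{align*}
  which is the statement for $\tilde u$.
\end{proof}

\appendix
\section{Logarithmic potentials}\label{sec:appendix}

Here we construct the quasiminimizers used in Theorem~\ref{thm:fixed}. In this appendix the hidden constants may also depend on $s$.

\begin{proposition}\label{prop:potential}
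  Let $sp<n$. There is $Q=Q(n,p,s)$ such that, for every positive measure $\sigma$ with $\int\log(e+|z|)\,d\sigma(z)<\infty$, the function
  \begin{align*}
    u(x)\coloneqq\int_\RRn\log|x-z|\,d\sigma(z)
  \end{align*}
  is a $Q$-minimizer in $\RRn$.
\end{proposition}

\begin{proof}
  Fix a ball $B=B_r(x_0)$. For $k\ge0$ put
  \begin{align*}
    r_k\coloneqq2^kr,\qquad a_k\coloneqq\sigma(2^kB),\qquad m_k\coloneqq\sum_{i\ge k}2^{k-i}a_i .
  \end{align*}
  For a sequence $t=(t_k)$ let $\|t\|^p\coloneqq\sum_{k\ge0}r_k^{-sp}|t_k|^p$. Then $\|a\|<\infty$, because $\sigma$ is finite. Since $0<s<1$, Young's inequality for sequences gives
  \begin{align}\label{eq:young}
    \|m\|\le\big\|(m_0+\dots+m_k)_k\big\|\lesssim\|m\|\lesssim\|a\| .
  \end{align}
  The mean $L^p$ oscillation of $\log|\cdot-z|$ on $2^kB$ is at most $Cr_k/(r_k+|z-x_0|)$. So by Minkowski's inequality
  \begin{align}\label{eq:osc}
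    \bigg(\fint_{2^kB}|u-\mean u_{2^kB}|^p\,dx\bigg)^{1/p}\lesssim m_k ,
  \end{align}
  and the same bound holds for the potential of any restriction of $\sigma$.

  \textit{Step 1.} We show that
  \begin{align}\label{eq:potential-upper}
    \fint_Bg_u\,dx\lesssim\|a\|^p .
  \end{align}
  Write $u=u_1+u_2$, where $u_1$ is the potential of $\sigma|_{4B}$. The energy density of $\log|\cdot-z|$ is $C|\cdot-z|^{-sp}$. Since $sp<n$, Minkowski's inequality gives $\fint_Bg_{u_1}\,dx\lesssim r^{-sp}a_2^p$. On $2B$ we have $|\nabla u_2|\lesssim m_0/r$. Together with \eqref{eq:osc} and a telescoping sum of mean values, this shows that
  \begin{align*}
    g_{u_2}(x)\lesssim\sum_{k\ge0}r_k^{-sp}(m_0+\dots+m_k)^p\qquad\text{for $x\in B$}.
  \end{align*}
  Now \eqref{eq:potential-upper} follows from \eqref{eq:young}. In particular $\cE(u;K)<\infty$ for bounded $K$.

  \textit{Step 2.} Let $v=u$ on $K^c$. We show that there is $\theta=\theta(n,p,s)\in(0,\frac12)$ with the following property. If $|K\cap2^kB|\le\theta|2^kB|$ for all $k\ge0$, then
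  \begin{align}\label{eq:potential-lower}
    \|a\|^p\lesssim g_v(x)\qquad\text{for all $x\in B$}.
  \end{align}
  Fix $x\in B$, and put $c\coloneqq v(x)$ and $b_k\coloneqq(\fint_{2^kB}\ind_{K^c}|u-c|^p\,dy)^{1/p}$. Since $\sum_kr_k^{-n-sp}\ind_{2^kB}(y)\lesssim|x-y|^{-n-sp}$, we have $\|b\|^p\lesssim g_v(x)$.

  For $k\ge1$ choose $\chi\in C_c^\infty(2^kB)$ with $\chi\ge0$, $\chi=1$ on $2^{k-1}B$ and $|\Delta\chi|\lesssim r_k^{-2}$. The integral $\int\log|y-z|\,\Delta\chi(y)\,dy$ equals $2\pi\chi(z)$ if $n=2$, and $(n-2)\int\chi(y)|y-z|^{-2}\,dy$ if $n\ge3$. It is nonnegative for all $z$, and at least a multiple of $r_k^{n-2}$ for $z\in2^{k-1}B$. Hence
  \begin{align*}
    a_{k-1}\lesssim r_k^{2-n}\int_\RRn(u-c)\,\Delta\chi\,dy\lesssim\fint_{2^kB}|u-c|\,dy .
  \end{align*}
  On the other hand, H\"older's inequality and \eqref{eq:osc} give
  \begin{align*}
    \fint_{2^kB}|u-c|\,dy\le b_k+C\theta^{1/p'}m_k+\theta\,|\mean u_{2^kB}-c| ,
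  \end{align*}
  and the last term can be absorbed on the left. Thus $a_{k-1}\lesssim b_k+\theta^{1/p'}m_k$. By \eqref{eq:young} we get $\|a\|\lesssim\|b\|+\theta^{1/p'}\|a\|$, which proves \eqref{eq:potential-lower} for small $\theta$.

  \textit{Step 3.} Let $K$ be bounded and $v=u$ on $K^c$. Around each density point of $K$ take the largest ball $B$ with $|K\cap B|\ge\theta|B|$. Then $|K\cap B|=\theta|B|$, and Step~2 applies to $B$. By \eqref{eq:potential-upper} and \eqref{eq:potential-lower},
  \begin{align*}
    \int_Bg_u\,dx\lesssim\int_{K\cap B}g_v\,dx .
  \end{align*}
  By Besicovitch's theorem, countably many of these balls cover almost all of $K$ with bounded overlap. Summing over them and using \eqref{eq:density}, we obtain $\cE(u;K)\lesssim\cE(v;K)$.
\end{proof}

\end{document}
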